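\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\fC{\mathfrak{C}}
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bP{\mathbb{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\bth{{\boldsymbol\theta}}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\fform[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{queAlph}{Question}
\renewcommand{\thequeAlph}{\Alph{queAlph}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Holonomy groups of cone surfaces]{Holonomy groups of hyperbolic cone surfaces with prescribed angles}
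\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the holonomy group of a very general hyperbolic cone surface with prescribed cone angles. For a torus with one cone point of angle $\theta$, the holonomy is faithful exactly when $\theta\notin\bQ\pi$. This removes the transcendence hypothesis from a theorem of Kim, Koberda, Lee, Ohshika and Tan, and answers a question of theirs. On every other surface, apart from the rigid sphere with three cone points, the only relations are the ones imposed by rational cone angles. We also show that for every $\theta\notin\bQ\pi$ a dense set of cone tori have holonomy groups that are torsion-free and not free. If $\cos\theta$ is transcendental, these can be taken to be hyperbolic two-bridge link groups.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic triangle can be moved about the plane by half-turns around the midpoints of its sides. As in \cite{KKLOT}, we call these three half-turns its \emph{side involutions}. One relation among them is easy to foresee. Their product is a rotation about a vertex through the angle sum, so it has finite order whenever the area is a rational multiple of $\pi$.

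\begin{queAlph}\label{q:A}
Once the area is fixed, do the side involutions of a typical triangle satisfy any other relation?
\end{queAlph}

Two copies of a triangle of area $\varphi$ glue to a hyperbolic torus with one cone point, of angle $\theta=2(\pi-\varphi)$. We keep the notation of \cite{KKLOT} for this situation. Put
\[
W=\form{P,Q,R\mid P^2=Q^2=R^2=1},\qquad X=QR,\quad Y=RP,\quad A=QPR .
\]
The subgroup $F_2=\form{X,Y}$ has index two in $W$ and is the fundamental group of the punctured torus. The loop around the puncture is $[X,Y]=A^2$. For $\theta\in(0,2\pi)$, the traces of $X$, $Y$ and $XY$ identify the space of marked cone tori of angle $\theta$ with the \emph{Fricke--Klein space}
\[
\fC_\theta=\{(x,y,z)\in(2,\infty)^3\mid \kappa(x,y,z)=-2\cos(\theta/2)\},
\]
where $\kappa=x^2+y^2+z^2-xyz-2$. The holonomy $\rho_\xi\colon F_2\to\PSL(2,\bR)$ of $\xi\in\fC_\theta$ has a \emph{Coxeter extension} $\hat\rho_\xi$ to $W$. It sends $P,Q,R$ to the side involutions of the corresponding triangle, and $A$ to a rotation of angle $\theta/2$; see \cite{Goldman2003} and \cite[Section 4]{KKLOT}.

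A property holds for a \emph{very general} point of a space if it holds on a dense $G_\delta$ subset. Kim, Koberda, Lee, Ohshika and Tan proved that $\rho_\xi$ is faithful for a very general $\xi\in\fC_\theta$, provided that $\cos\theta$ is transcendental \cite[Theorem 1.2]{KKLOT}. They asked what happens when $\cos\theta$ is algebraic and $\theta\notin\bQ\pi$, for example when $\cos\theta=1/3$ \cite[Question 3.6]{KKLOT}. Our first theorem answers Question~\ref{q:A} for every angle. Throughout, a relation $c^\infty=1$ is understood to be vacuous.

\begin{thm}\label{t:torus}
Let $\theta\in(0,2\pi)$, and let $q\in\{3,4,\ldots,\infty\}$ be the order of $\theta/4\pi$ in $\bR/\bZ$. Suppose $\xi=(x,y,z)\in\fC_\theta$ has $x$ and $y$ algebraically independent over $\bQ(\cos\theta)$. Then $\ker\hat\rho_\xi=\fform{A^q}$. Consequently:
\begin{enumerate}
\item if $\theta\notin\bQ\pi$, then $\rho_\xi$ and $\hat\rho_\xi$ are faithful;
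\item if $q$ is even, then $\rho_\xi(F_2)\cong\form{X,Y\mid [X,Y]^{q/2}=1}$;
\item if $q$ is odd, then $\rho_\xi(F_2)=\hat\rho_\xi(W)\cong W/\fform{A^q}$.
\end{enumerate}
\end{thm}

The points excluded by the hypothesis lie on countably many algebraic curves, so they form a meagre set of measure zero.

\begin{cor}
A very general point of $\fC_\theta$ has faithful holonomy if and only if $\theta\notin\bQ\pi$. The side involutions of a very general triangle of area $\varphi$ give a faithful representation of $W$ if and only if $\varphi\notin\bQ\pi$.
\end{cor}

The same problem can be posed on any surface. Let $S$ be a closed oriented surface of genus $g$ with $n\ge1$ marked points. Let $M$ be their complement, and let $c_1,\ldots,c_n\in\pi_1(M)$ be the loops around them. Fix positive angles $\bth=(\theta_1,\ldots,\theta_n)$, none equal to $2\pi$, such that
\begin{equation}\label{e:GB}
2g-2+\sum_{i=1}^n\Bigl(1-\frac{\theta_i}{2\pi}\Bigr)>0 .
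\end{equation}
This is the condition for the space $\fC_\bth$ of marked hyperbolic cone metrics with these angles to be nonempty \cite{Troyanov}. Let $m_i\in\{1,2,\ldots,\infty\}$ be the order of $\theta_i/2\pi$ in $\bR/\bZ$. The holonomy $\rho_\xi$ of each $\xi\in\fC_\bth$ factors through
\[
\Gamma_\bth=\pi_1(M)/\fform{c_1^{m_1},\ldots,c_n^{m_n}} .
\]

\begin{queAlph}\label{q:B}
For which $\bth$ does a very general $\xi\in\fC_\bth$ give a faithful representation of $\Gamma_\bth$?
\end{queAlph}

When $(g,n)=(0,3)$ the space $\fC_\bth$ is a point, and we do not consider this case. When $(g,n)=(1,1)$, Theorem~\ref{t:torus} shows that faithfulness fails precisely for odd $q$: the image then contains involutions, whereas $\Gamma_\bth=\form{X,Y\mid [X,Y]^q=1}$ does not. There are no other exceptions.

\begin{thm}\label{t:all}
Suppose $(g,n)\ne(0,3),(1,1)$, and let $\bth$ be as above.
\begin{enumerate}
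\item For a very general $\xi\in\fC_\bth$, the holonomy induces a faithful representation of $\Gamma_\bth$. In particular, if no $\theta_i$ lies in $\bQ\pi$, then a very general $\rho_\xi$ is faithful.
\item If $\theta_i=2\pi/m_i$ for all $i$, then every $\xi$ gives a faithful representation of $\Gamma_\bth$. Otherwise, a dense set of $\xi$ do not.
\end{enumerate}
\end{thm}

Theorems~\ref{t:torus} and~\ref{t:all} both come from Theorem~\ref{t:generic}, which allows arbitrary complex boundary traces. It implies that a trace function is constant on a relative character variety only for the evident reason (Corollary~\ref{c:nonconst}).

The method is to twist along a simple closed curve by a transcendental amount and read off a leading coefficient. This idea is due to Shalen \cite{Shalen}. It has been applied to groups of F-type (see \cite{FRW}), and by DeBlois and Kent \cite{DK} to show that faithful representations of closed surface groups are dense. Related combination theorems for $\PSL(2,\bR)$ are in \cite{KKM}. What we add is an induction in which all peripheral traces are prescribed in advance, with no arithmetic condition on them. The induction does not apply to the once-punctured torus, which we reach through the four-punctured sphere.

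We next consider non-faithful holonomies. For $\theta\notin\bQ\pi$, a dense set of $\xi\in\fC_\theta$ have a kernel element lying in the normal closure of no proper power \cite[Theorem 1.5]{KKLOT}. This does not exclude torsion in the image, and \cite[Question 1.8]{KKLOT} asks when $\rho_\xi$ is non-faithful with torsion-free image. Gao's appendix to that paper gives five examples, found by computer. We show that there are many for every angle that permits them.

\begin{thm}[cf.\ Theorem~\ref{t:curves}]\label{t:tf}
Let $\theta\in(0,2\pi)\setminus\bQ\pi$.
\begin{enumerate}
\item For a dense set of $\xi\in\fC_\theta$, the group $\rho_\xi(F_2)$ is torsion-free and not free.
\item If $\cos\theta$ is transcendental, then for a dense set of $\xi\in\fC_\theta$ the group $\rho_\xi(F_2)$ is isomorphic to the fundamental group of a hyperbolic two-bridge link complement. It has a one-relator presentation on the generators $X$ and $Y$.
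\end{enumerate}
\end{thm}

The links are the twisted Whitehead links, whose character varieties were computed by Tran \cite{Tran}. Part (2) produces one-relator holonomy groups of the kind sought in \cite[Question 5.7]{KKLOT}, although with different curves and relators from the ones proposed there. We have not been able to identify the groups in part (1) when $\cos\theta$ is algebraic.

\begin{que}
Does Theorem~\ref{t:tf}(2) hold for every $\theta\notin\bQ\pi$?
\end{que}

\section{Fricke--Klein spaces and character varieties}

This section collects standard material. Write
\[
\pi_1(M)=\form{a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_n\mid [a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_n=1}.
\]
For $k=(k_1,\ldots,k_n)\in\bC^n$, let $\cR_k$ be the variety of representations $\rho\colon\pi_1(M)\to\SL(2,\bC)$ with $\tr\rho(c_i)=k_i$ for all $i$. Let $\cX_k$ be the variety of their characters. Each $w\in\pi_1(M)$ gives a regular function $\tr_w$ on $\cX_k$.

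\begin{thm}[Whang {\cite[Theorem 1.1]{Whang}}]\label{t:whang}
If $n\ge1$ and $3g-3+n\ge1$, then $\cX_k$ is irreducible for every $k\in\bC^n$.
\end{thm}

For the once-punctured torus, $\tr_w$ is given by a polynomial in $\bZ[x,y,z]$, and $\tr_{[X,Y]}=\kappa$. The space $\fC_\theta$ lies in the irreducible surface
\[
V_\theta=\{(x,y,z)\in\bC^3\mid\kappa(x,y,z)=-2\cos(\theta/2)\}.
\]

Let $V$ be an irreducible complex variety defined over a subfield $L\subset\bC$. A point of $V$ is \emph{generic over $L$} if its coordinates have transcendence degree $\dim V$ over $L$. If a polynomial whose coefficients are algebraic over $L$ vanishes at such a point, then it vanishes on $V$.

We give $\fC_\bth$ the bi-Lipschitz topology, in which the conjugacy class of the holonomy varies continuously. Part (1) below is a form of the Ehresmann--Thurston principle.

\begin{lem}\label{l:open}
Let $\xi\in\fC_\bth$.
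\begin{enumerate}
\item Suppose $\rho\colon\pi_1(M)\to\PSL(2,\bR)$ is sufficiently close to $\rho_\xi$, and $\rho(c_i)$ is conjugate to $\rho_\xi(c_i)$ for all $i$. Then $\rho$ is the holonomy of some $\xi'\in\fC_\bth$, and $\xi'\to\xi$ as $\rho\to\rho_\xi$.
\item If some $\rho_\xi(c_i)$ is nontrivial, then $\rho_\xi$ has no fixed point in $\bP^1(\bC)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a geodesic triangulation whose vertices include the cone points, and lift it to the completed universal cover of $M$. Each vertex develops to a point of $\bH^2$ fixed by the holonomy of its stabilizer. Choose one vertex in each orbit. If $\rho$ is nontrivial on its stabilizer, move its image to the new fixed point; otherwise leave it in place. Extend this choice $\rho$-equivariantly. The new triangles are close to the old ones and glue to a cone metric with holonomy $\rho$. At each vertex the new angle is close to the old one and congruent to it modulo $2\pi$, so the two are equal.

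(2) A nontrivial rotation fixes no point of $\partial\bH^2$, so it suffices to rule out a fixed point $o\in\bH^2$. Given one, the distance from $o$ descends through the developing map to a continuous function on $S$. This function vanishes at the cone points with nontrivial holonomy. At all other points the developing map is open. Hence the function has no maximum, which is impossible.
\end{proof}

\begin{lem}\label{l:zariski}
Let $n\ge1$ and $3g-3+n\ge1$. Let $k\in(-2,2)^n$, and let $\rho\in\cR_k$ be real and irreducible. Then the real points of $\cR_k$ near $\rho$ form a manifold $U$. A regular function on $\cX_k$ that is constant on a nonempty open subset of $U$ is constant.
\end{lem}

\begin{proof}
Let $C_i$ be the conjugacy class of matrices of trace $k_i$. Then $\cR_k$ is the fibre over $I$ of the relator map $\SL(2,\bC)^{2g}\times\prod C_i\to\SL(2,\bC)$. By the standard computation (cf.\ \cite{Goldman1984}), the cokernel of its differential at $\rho$ is dual to the centralizer of $\rho$ in $\mathfrak{sl}_2(\bC)$, which is zero. So near $\rho$ the variety $\cR_k$ is a complex manifold, and its real points form a totally real submanifold of maximal dimension. We take $U$ to consist of irreducible representations.

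A holomorphic function that is constant on an open subset of $U$ is constant on an open subset of $\cR_k$. The map $\cR_k\to\cX_k$ is open at irreducible representations, and $\cX_k$ is irreducible by Theorem~\ref{t:whang}. The claim follows.
\end{proof}

\section{Very general representations are faithful}\label{s:generic}

For $\tau\in\bC$, let $m(\tau)\in\{2,3,\ldots,\infty\}$ be the order in $\PSL(2,\bC)$ of a non-central matrix of trace $\tau$. For $k\in\bC^n$ put
\[
\Gamma_k=\pi_1(M)/\fform{c_1^{m(k_1)},\ldots,c_n^{m(k_n)}} .
\]
Every $\rho\in\cR_k$ induces a map $\Gamma_k\to\PSL(2,\bC)$, so elements of $\Gamma_k$ have traces defined up to sign. An element of $\Gamma_k$ is \emph{peripheral} if it is conjugate into some $\form{c_i}$. We call $(g,n)$ \emph{admissible} if $n\ge1$, $3g-3+n\ge1$ and $(g,n)\ne(1,1)$.

\begin{thm}\label{t:generic}
Let $(g,n)$ be admissible, let $k\in\bC^n$, and let $L\subset\bC$ be a countable field containing $k_1,\ldots,k_n$. Then there is $\rho\in\cR_k$ such that each $\rho(c_i)$ is non-central and every non-peripheral element of $\Gamma_k$ has trace transcendental over $L$. In particular, $\rho$ embeds $\Gamma_k$ in $\PSL(2,\bC)$.
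\end{thm}

The proof needs two lemmas. The first is a classical computation (cf.\ \cite{BMS}). We write $E_{ij}$ for the matrix units.

\begin{lem}\label{l:pants}
Let $k_1,k_2\in L$, and let $\tau$ be transcendental over $L$. There are non-central matrices $C_1,C_2\in\SL(2,\bC)$ of traces $k_1,k_2$, with $\tr C_1C_2=\tau$, having the following property. In the resulting representation of $\bZ_{m(k_1)}*\bZ_{m(k_2)}$, every element not conjugate into a factor has trace transcendental over $L$. In particular, this representation is faithful.
\end{lem}

\begin{proof}
Write $k_1=\alpha+\alpha^{-1}$ and $k_2=\beta+\beta^{-1}$, and put
\[
C_1=\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad
C_2=\begin{pmatrix}\beta&0\\t&\beta^{-1}\end{pmatrix},\qquad
t=\tau-\alpha\beta-(\alpha\beta)^{-1}.
\]
By the Cayley--Hamilton theorem, $C_1^i=\alpha_iC_1-\alpha_{i-1}I$ and $C_2^j=\beta_jC_2-\beta_{j-1}I$ for suitable $\alpha_i,\beta_j\in L$. Here $\alpha_i=0$ exactly when $C_1^i$ is central, and similarly for $\beta_j$.

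An element not conjugate into a factor is conjugate to a product $C_1^{i_1}C_2^{j_1}\cdots C_1^{i_r}C_2^{j_r}$ of non-central powers, with $r\ge1$. Its trace is a polynomial in $t$ over $L(\alpha,\beta)$, and the coefficient of $t^r$ is $\prod_l\alpha_{i_l}\beta_{j_l}\ne0$. Since $t$ is transcendental over $L(\alpha,\beta)$, so is this trace.
\end{proof}

\begin{lem}\label{l:stab}
Let $\Lambda\le\PSL(2,\bC)$ be a free product of cyclic groups. Suppose $d\in\Lambda$ has infinite order, is not parabolic, and is not a proper power in $\Lambda$. Then the stabilizer in $\Lambda$ of either fixed point of $d$ is $\form d$.
\end{lem}

\begin{proof}
The stabilizer is solvable, so by the Kurosh subgroup theorem it is cyclic or infinite dihedral. The derivative at the fixed point is a homomorphism to $\bC^*$ that sends $d$ to an element of infinite order. This excludes the dihedral group, whose abelianization is finite. Thus the stabilizer is cyclic, and $d$ generates it.
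\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
We induct on $3g-3+n$. Choose $\tau$ transcendental over $L$. Then $m(\tau)=\infty$, and every nonzero power of a matrix of trace $\tau$ has trace transcendental over $L$. Put $T=\diag(t,t^{-1})$, where $t$ will be chosen later.

\medskip\noindent\textbf{Case 1: $g=0$ and $n\ge4$.}
Put $d=c_1c_2=(c_3\cdots c_n)^{-1}$. Then $\Gamma_k=\Gamma_1*_{\form d}\Gamma_2$, where
\[
\Gamma_1=\form{c_1}*\form{c_2},\qquad \Gamma_2=\form{c_3}*\cdots*\form{c_n}.
\]
In both groups $d$ has infinite order and is not a proper power.

Choose representations $\rho_1,\rho_2$ of the two subsurfaces in which the $c_i$ have the prescribed traces and $d$ has trace $\tau$. For $\rho_1$ use Lemma~\ref{l:pants}. For $\rho_2$ use Lemma~\ref{l:pants} if $n=4$, and the inductive hypothesis over $L(\tau)$ if $n\ge5$. Then $\rho_j$ is faithful on $\Gamma_j$, and each element of $\Gamma_j$ not conjugate into any $\form{c_i}$ has trace transcendental over $L$.

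After conjugation, $\rho_1(d)=\rho_2(d)$ is diagonal. Let $t$ be transcendental over the field $L'$ generated by $L$ and the entries of $\rho_1$ and $\rho_2$. Define $\rho$ to be $\rho_1$ on the first subsurface and $T\rho_2T^{-1}$ on the second.

It remains to consider an element conjugate into neither $\Gamma_1$ nor $\Gamma_2$. It is conjugate to $h_1h_1'\cdots h_rh_r'$, with $r\ge1$, $h_j\in\Gamma_1\setminus\form d$ and $h_j'\in\Gamma_2\setminus\form d$. Its trace is a Laurent polynomial in $t$ over $L'$. The term of highest degree in $T\rho_2(h')T^{-1}$ is $t^2\rho_2(h')_{12}E_{12}$, so the coefficient of $t^{2r}$ in the trace is
\[
\pm\prod_{j=1}^r\rho_1(h_j)_{21}\,\rho_2(h_j')_{12}.
\]
By Lemma~\ref{l:stab}, none of the $h_j$ or $h_j'$ fixes a coordinate line. So this coefficient is nonzero, and the trace is transcendental over $L'$.

\medskip\noindent\textbf{Case 2: $g\ge1$.}
Put $d=a_g$, $s=b_g$ and $e=sds^{-1}$. Cutting along $d$ gives a surface of type $(g-1,n+2)$, with boundary loops $d,e^{-1},c_1,\ldots,c_n$. This type is admissible because $(g,n)\ne(1,1)$. Apply the inductive hypothesis to it over $L(\tau)$, with traces $k'=(\tau,\tau,k_1,\ldots,k_n)$. We obtain a representation $\rho'$ that is faithful on $\Gamma'=\Gamma_{k'}$. Each element of $\Gamma'$ not conjugate into any $\form{c_i}$ has trace transcendental over $L$.

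The group $\Gamma_k$ is the HNN extension of $\Gamma'$ with relation $sds^{-1}=e$. The group $\Gamma'$ is the free product of the cyclic groups generated by $d$, the $c_i$, and the $a_i,b_i$ with $i<g$. In it,
\[
e=c_1\cdots c_n\,[a_1,b_1]\cdots[a_{g-1},b_{g-1}]\,d .
\]
Hence neither $d$ nor $e$ is a proper power. Since $n\ge1$, the element $e$ is not conjugate to $d^{\pm1}$. By Lemma~\ref{l:stab}, the fixed points of $d$ have stabilizer $\form d$, those of $e$ have stabilizer $\form e$, and no element of $\Gamma'$ carries a fixed point of one to a fixed point of the other.

Conjugate so that $\rho'(d)$ is diagonal, and let $\ell_1,\ell_2$ be the coordinate lines. Choose $s_0\in\SL(2,\bC)$ with $s_0\rho'(d)s_0^{-1}=\rho'(e)$. Let $t$ be transcendental over the field $L'$ generated by $L$ and the entries of $\rho'$ and $s_0$. Extend $\rho'$ by $\rho(s)=s_0T$. The coefficient of $t$ in $\rho(s)^{\pm1}$ is a matrix $B_{\pm1}$ of rank one:
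\begin{align*}
B_{1}&=s_0E_{11}, &\operatorname{im}B_{1}&=s_0\ell_1, &\ker B_{1}&=\ell_2,\\
B_{-1}&=E_{22}s_0^{-1}, &\operatorname{im}B_{-1}&=\ell_2, &\ker B_{-1}&=s_0\ell_1 .
\end{align*}
Note that $d$ fixes $\ell_2$ and $e$ fixes $s_0\ell_1$.

An element not conjugate into $\Gamma'$ is conjugate to a cyclically reduced word $h_1s^{\epsilon_1}\cdots h_rs^{\epsilon_r}$, with $r\ge1$, $h_j\in\Gamma'$ and $\epsilon_j=\pm1$. The coefficient of $t^r$ in its trace is
\[
\pm\tr\bigl(\rho'(h_1)B_{\epsilon_1}\cdots\rho'(h_r)B_{\epsilon_r}\bigr).
\]
Since the $B_{\epsilon_j}$ have rank one, this is nonzero provided that
\[
h_{j+1}(\operatorname{im}B_{\epsilon_{j+1}})\ne\ker B_{\epsilon_j}\qquad\text{for all } j\in\bZ/r\bZ .
\]
If $(\epsilon_j,\epsilon_{j+1})=(1,-1)$, this holds because $h_{j+1}\notin\form d$. If $(\epsilon_j,\epsilon_{j+1})=(-1,1)$, it holds because $h_{j+1}\notin\form e$. If the signs agree, it holds because $\ell_2$ and $s_0\ell_1$ lie in different $\Gamma'$-orbits. So the trace is again transcendental over $L'$.
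\end{proof}

\begin{cor}\label{c:nonconst}
Let $(g,n)$ be admissible, let $k\in\bC^n$, and let $w\in\pi_1(M)$. Then $\tr_w$ is constant on $\cX_k$ if and only if the image of $w$ in $\Gamma_k$ is peripheral.
\end{cor}

\begin{proof}
If $m(k_i)<\infty$, then $\rho(c_i)^{m(k_i)}$ is the same central matrix for all $\rho\in\cR_k$. So peripheral elements have constant trace. If $w$ is not peripheral, Theorem~\ref{t:generic} gives a value of $\tr_w$ that is transcendental over $\bQ(k_1,\ldots,k_n)$. Some automorphism of $\bC$ over this field moves that value, and every such automorphism preserves $\cR_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}(1)]
For each $w$ the condition $\rho_\xi(w)\ne1$ is open. So the set of $\xi$ giving a faithful representation of $\Gamma_\bth$ is a $G_\delta$, and we must show that it is dense. Fix $\xi\in\fC_\bth$.

Let $M'$ be obtained from $M$ by filling in the punctures with $m_i=1$, and let $n'$ be the number of remaining punctures. In the sum in \eqref{e:GB}, each filled puncture contributes at most $-1$ and each other puncture contributes less than $1$. So if $n'<n$, then $n'>3-2g$. If $n'=n$, then $(g,n)$ is admissible by \eqref{e:GB} and our hypothesis. Thus either $(g,n')$ is admissible, or $n'=0$ and $g\ge2$.

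If $n'=0$, then $\Gamma_\bth=\pi_1(S)$. Faithful representations are dense in $\operatorname{Hom}(\pi_1(S),\PSL(2,\bR))$ by \cite[Theorem 1]{DK}, and Lemma~\ref{l:open}(1) finishes the proof.

Otherwise, lift $\rho_\xi$ to a representation of the free group $\pi_1(M')$ in $\SL(2,\bR)$. Its peripheral traces are $k_i=\pm2\cos(\theta_i/2)\in(-2,2)$, and $\Gamma_k=\Gamma_\bth$. The lift is irreducible by Lemma~\ref{l:open}(2). Let $U$ be the manifold given by Lemma~\ref{l:zariski}. For each non-peripheral $w$, the set $\{\tr_w=\pm2\}$ is closed and nowhere dense in $U$, by that lemma and Corollary~\ref{c:nonconst}. No nontrivial peripheral element is killed at any point of $U$. By Baire's theorem, a dense set of points of $U$ are faithful on $\Gamma_\bth$. By Lemma~\ref{l:open}(1), these include holonomies of metrics arbitrarily close to $\xi$.
\end{proof}

\section{Coxeter extensions and the torus}

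Theorem~\ref{t:generic} excludes the once-punctured torus. However, $W$ is a quotient of the fundamental group of the four-punctured sphere, and to that surface the theorem applies.

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Take $(g,n)=(0,4)$, with
\[
(c_1,c_2,c_3,c_4)=(Q,P,R,A^{-1}),\qquad k=(0,0,0,2\cos(\theta/4)).
\]
Then $\Gamma_k=W/\fform{A^q}$. Put $L=\bQ(\cos(\theta/4))$, which is algebraic over $\bQ(\cos\theta)$. Let $\bar Q,\bar P,\bar R\in\SL(2,\bC)$ be the images of $c_1,c_2,c_3$ under the representation given by Theorem~\ref{t:generic}. Each has square $-I$. Hence the matrices $\bar X=\bar Q\bar R$ and $\bar Y=\bar R\bar P$ satisfy $[\bar X,\bar Y]=-(\bar Q\bar P\bar R)^2$, and
\[
\tr[\bar X,\bar Y]=2-4\cos^2(\theta/4)=-2\cos(\theta/2).
\]
So the pair $(\bar X,\bar Y)$ defines a point $\xi_0\in V_\theta$.

Let $w\in W$ have non-peripheral image in $\Gamma_k$. Then $w^2\in F_2$, and $\tr_{w^2}(\xi_0)$ is transcendental over $L$. The point $\xi$ of the theorem is generic in $V_\theta$ over $L$. If $\hat\rho_\xi(w)=1$, then $\tr_{w^2}=\pm2$ at $\xi$, hence on all of $V_\theta$, and this fails at $\xi_0$. Thus $\hat\rho_\xi(w)\ne1$. The nontrivial peripheral elements are conjugate to $P$, $Q$, $R$, or $A^j$ with $A^j\ne1$ in $\Gamma_k$, and these act as nontrivial rotations. Therefore $\ker\hat\rho_\xi=\fform{A^q}$.

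Part (1) follows at once. For the other parts, note that $W=F_2\cup F_2A$. If $q$ is even, then $A^q=[X,Y]^{q/2}$ commutes with $A$, so its normal closures in $W$ and in $F_2$ agree. If $q$ is odd, then $A^q\notin F_2$, so $F_2$ maps onto $W/\fform{A^q}$.
\end{proof}

\section{Density of non-faithful representations}

\subsection{Torsion relations}
We first show that ``very general'' cannot be replaced by ``open and dense'' in Theorem~\ref{t:all}(1), except for orbifolds. For the torus with $\theta\notin\bQ\pi$, the density of torsion relations is \cite[Theorem 5.2]{KKLOT}.

\begin{proof}[Proof of Theorem~\ref{t:all}(2)]
If $\theta_i=2\pi/m_i$ for all $i$, then each $\xi$ is a closed hyperbolic orbifold, and its holonomy is faithful on $\Gamma_\bth$. Assume this is not the case. By part (1), it is enough to approximate a point $\xi$ that is faithful on $\Gamma_\bth$ by points that are not. Put $G=\rho_\xi(\Gamma_\bth)$. We have $\theta_i/2\pi\ge1/m_i$ for all $i$, with strict inequality for some $i$. By the Gauss--Bonnet formula,
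\[
0<\operatorname{area}(\xi)<2\pi\Bigl(2g-2+\sum_i\bigl(1-1/m_i\bigr)\Bigr)=-2\pi\chi(\Gamma_\bth).
\]
In particular $\Gamma_\bth$ is not virtually solvable, so $G$ is discrete or dense in $\PSL(2,\bR)$.

Suppose $G$ is discrete. Then all $m_i$ are finite, and $G\cong\Gamma_\bth$ is cocompact with covolume $-2\pi\chi(\Gamma_\bth)$. The developing map induces a branched covering $S\to\bH^2/G$ that is a local isometry off a finite set. So $\operatorname{area}(\xi)$ is a positive integer multiple of the covolume, a contradiction. Thus $G$ is dense.

We keep the notation of the proof of part (1). Suppose $n'=0$. Funar and Wolff \cite{FW} showed that non-faithful representations of $\pi_1(S)$ are dense in the complement of the discrete faithful ones, so Lemma~\ref{l:open}(1) finishes the proof.

Suppose $n'\ge1$. Choose $h\in\pi_1(M')$ with $\rho_\xi(h)$ hyperbolic; then $h$ is not peripheral. Choose $u$ such that $\rho_\xi(u)$ has nonzero trace and is close to the half-turn about a point on the axis of $h$. Then $u$, $uh$ and $uh^{-1}$ are all elliptic. If all three were peripheral, the identity
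\[
\tr_{uh}+\tr_{uh^{-1}}=\tr_u\tr_h
\]
would make $\tr_h$ constant, contrary to Corollary~\ref{c:nonconst}. So some non-peripheral element $v$ is elliptic at $\xi$. By Theorem~\ref{t:generic}, it has infinite order in $\Gamma_\bth$. By Lemma~\ref{l:zariski}, $\tr_v$ is nonconstant on every open subset of $U$. Hence it takes a value $2\cos(\pi r)$, with $r\in\bQ\setminus\bZ$, arbitrarily close to the lift of $\rho_\xi$. At such a point $v$ acts with finite order, and Lemma~\ref{l:open}(1) applies.
\end{proof}

\subsection{A commutation relation}
For the rest of the paper we work on the torus, with $\theta\in(0,2\pi)\setminus\bQ\pi$ fixed. For $N\ge1$ put
\[
K=YXY^{-1}X^{-1},\qquad K'=X^{-1}Y^{-1}XY,\qquad w_N=K^NX(K')^N,
\]
and
\[
G_N=\form{X,Y\mid Xw_N=w_NX}.
\]
As a reduced word, $w_N=Y^{\epsilon_1}X^{\epsilon_2}\cdots Y^{\epsilon_{8N-1}}$ with $\epsilon_i=(-1)^{\lfloor i(4N-1)/8N\rfloor}$. So $G_N$ is the group of the two-bridge link $\mathfrak b(8N,4N-1)$, in its standard presentation \cite{BZ}. This is a twisted Whitehead link, and for $N=1$ it is the Whitehead link. It is hyperbolic because $4N-1\not\equiv\pm1\pmod{8N}$; see \cite{Menasco}.

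Define $s_j\in\bZ[t]$ by $s_0=0$, $s_1=1$ and $s_{j+1}=ts_j-s_{j-1}$. Put $T_N=s_{N+1}-s_{N-1}$ and
\[
f_N=\bigl(s_N(\kappa)-s_{N-1}(\kappa)\bigr)\,xy-T_N(\kappa)\,z\in\bZ[x,y,z].
\]
The next lemma is a form of Tran's computation \cite{Tran}. We include a short proof.

\begin{lem}\label{l:tran}
For $X,Y\in\SL(2,\bC)$ with $(\tr X,\tr Y,\tr XY)=(x,y,z)$,
\[
Xw_N-w_NX=s_N(\kappa)\,f_N(x,y,z)\,(XY-YX).
\]
\end{lem}

\begin{proof}
Write $\equiv$ for congruence modulo the span of $I$ and $X$. We use the Cayley--Hamilton theorem and its consequences
\[
BCB=\tr(BC)\,B-C^{-1},\qquad XY+YX=yX+xY+(z-xy)I .
\]
First,
\[
KX+XK'=YXY^{-1}+Y^{-1}XY=y(XY+YX)-2YXY\equiv(xy-2z)Y .
\]
Next,
\[
X(Y^{-1}X^{-1}Y^{-1})X=X(zY^{-1}-X)X=(xyz-x^2-z^2+1)X-zY+xI .
\]
Multiplying by $Y$ on both sides gives $KXK'\equiv(xy-\kappa z)Y$. Finally $K^N=s_NK-s_{N-1}I$, and likewise for $K'$, where the $s_j$ are evaluated at $\kappa$. Hence
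\[
w_N\equiv\bigl(s_N^2(xy-\kappa z)-s_Ns_{N-1}(xy-2z)\bigr)Y=s_Nf_N\,Y .\qedhere
\]
\end{proof}

Put $\mu_N(t)=(s_N-s_{N-1})/T_N$ and $\delta_N=\mu_N^2-\mu_N$. For $t=\eta+\eta^{-1}$ we have $T_N=\eta^N+\eta^{-N}$, and a direct calculation gives
\begin{equation}\label{e:mu}
\mu_N=\frac{\eta^{2N}+\eta}{(\eta+1)(\eta^{2N}+1)},\qquad 1+(t+2)\delta_N=\frac{2-t}{T_N^2}.
\end{equation}
Where $T_N(t)\ne0$, the equations $\kappa=t$ and $f_N=0$ are equivalent to
\begin{equation}\label{e:curve}
z=\mu_N\,xy,\qquad (1+\delta_Nx^2)\,y^2+x^2-(t+2)=0 .
\end{equation}

From now on $\eta=-e^{i\theta/2}$, which is not a root of unity. Let $E_N\subset V_\theta$ be the curve \eqref{e:curve} for $t=\eta+\eta^{-1}=-2\cos(\theta/2)$. By \eqref{e:mu}, the polynomials $1+\delta_Nx^2$ and $x^2-(t+2)$ are coprime, and the second has simple roots. So their ratio is not a square in $\bC(x)$, and $E_N$ is irreducible. Also, each value of $x$ occurs at no more than two points of $E_N$.

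Let $E_N^*$ be the set of points of $E_N\cap\fC_\theta$ at which $x$ is transcendental over $\bQ(\cos\theta)$. These points are generic in $E_N$ over $\bQ(\eta)$, and they comprise all but countably many points of $E_N\cap\fC_\theta$. The following theorem implies Theorem~\ref{t:tf}.

\begin{thm}\label{t:curves}
Let $\theta\in(0,2\pi)\setminus\bQ\pi$.
\begin{enumerate}
\item For every $N_0$, the set $\bigcup_{N\ge N_0}E_N^*$ is dense in $\fC_\theta$.
\item For all but finitely many $N$, the group $\rho_\xi(F_2)$ is torsion-free and not free for every $\xi\in E_N^*$.
\item If $\cos\theta$ is transcendental, then $\rho_\xi$ induces an isomorphism $G_N\cong\rho_\xi(F_2)$ for every $N\ge1$ and every $\xi\in E_N^*$.
\end{enumerate}
\end{thm}

The main step in part (2) is the following proposition, which we prove in Section~\ref{s:tf}.

\begin{prop}\label{p:tf}
For all but finitely many $N$, there is no $u\in F_2$ such that $\tr_u$ is constant on $E_N$ with value $\omega+\omega^{-1}$, where $\omega\ne\pm1$ is a root of unity.
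\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:curves}]
(1) The numbers $\mu_N$ are real. By \eqref{e:mu}, they are the images of the points $\eta^{2N}$ under a fixed M\"obius transformation. These points are dense in the unit circle, so $\{\mu_N\}_{N\ge N_0}$ is dense in $\bR$.

Let $D\subset\fC_\theta$ be an open disc. The function $z/xy$ is not constant on $D$, since its level sets lie in algebraic curves. So some $\mu_N$ with $N\ge N_0$ lies strictly between two of its values on $D$. Then $E_N\cap D$ separates $D$. Hence it is uncountable and meets $E_N^*$.

(2) Let $\xi\in E_N^*$. By Lemma~\ref{l:tran}, $\rho_\xi$ kills $[X,w_N]$. This element is nontrivial in $F_2$, because $w_N$ is not a power of $X$. The group $\rho_\xi(F_2)$ is nonabelian and two-generated, and $F_2$ is Hopfian, so $\rho_\xi(F_2)$ is not free.

Suppose $\rho_\xi(u)$ is nontrivial and has finite order. Then $\tr_u(\xi)=\omega+\omega^{-1}$ for a root of unity $\omega\ne\pm1$. As $\xi$ is generic, $\tr_u$ takes this value on all of $E_N$. Proposition~\ref{p:tf} excludes this for all but finitely many $N$.

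(3) Let $\Sigma_N\subset\bC^3$ be the surface defined by $f_N=0$ and $T_N(\kappa)\ne0$. By \eqref{e:curve}, it is isomorphic to the zero set of
\[
(1+\delta_N(t)x^2)\,y^2+x^2-(t+2)\in\bC[t,T_N^{-1}][x,y].
\]
This polynomial is irreducible over $\bC(t)$, by the argument used for $E_N$. It is primitive, since the coefficient of $x^2$ is $1$. So $\Sigma_N$ is irreducible. For $\xi\in E_N^*$, the numbers $\kappa(\xi)$ and $x$ are algebraically independent over $\bQ$. Thus $\xi$ is generic in $\Sigma_N$ over $\bQ$.

Let $\rho_0\colon G_N\to\SL(2,\bC)$ be a lift of the holonomy of the complete hyperbolic structure on the link complement. It is irreducible and faithful, and $G_N$ is nonabelian and torsion-free. So $\rho_0(K)$ has infinite order, and neither $s_N(\kappa)$ nor $T_N(\kappa)$ vanishes at the character of $\rho_0$. By Lemma~\ref{l:tran}, this character lies on $\Sigma_N$.

We know that $\rho_\xi$ factors through $G_N$. Suppose $\rho_\xi(u)=1$. Then there is a sign $\epsilon$ such that $\tr_{uv}(\xi)=\epsilon\tr_v(\xi)$ for all $v\in F_2$. These identities have integer coefficients, so they hold on $\Sigma_N$, and in particular for $\rho_0$. The image of $\rho_0$ spans the algebra of $2\times2$ matrices, so $\rho_0(u)=\epsilon I$. Hence $u=1$ in $G_N$.
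\end{proof}

\begin{rem}
The curves have a simple description in terms of triangles, which the proofs do not use. Let $\theta_A,\theta_B,\theta_C$ be the angles of the triangle, labelled as in \cite{KKLOT}. The formula in \cite[Lemma 4.2]{KKLOT} can be rewritten as $xy/z=1+\sin(\theta_A+\theta_B)/\sin\theta_C$. So $E_N\cap\fC_\theta$ consists of the triangles with
\[
\theta_C\equiv(1-2N)\,\theta/4\pmod\pi .
\]
For example, $E_1$ meets $\fC_\theta$ exactly when $\theta>4\pi/3$.
\end{rem}

\begin{rem}
The relator $[X,w_N]$ lies in $\fform{K^N}$. For $N\ge2$ it is therefore of torsion-type in the sense of \cite[Definition 1.4]{KKLOT}, even when the holonomy group has no torsion. Thus Theorem~\ref{t:tf} complements \cite[Theorem 1.5]{KKLOT} and does not reprove it.
\end{rem}

\section{Proof of Proposition~\ref{p:tf}}\label{s:tf}

The surface $V_\theta$ contains three kinds of characters with dihedral image. Two kinds lie on $E_N$, and the third lies on $E_N$ after reduction modulo a suitable prime. We show that no word can have the required trace at all three.

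Choose $\nu$ with $\nu^2=\eta$, and put $\sigma=\nu+\nu^{-1}$, so that $\sigma^2=\eta+\eta^{-1}+2$. Let
\[
D=\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $JDJ^{-1}=D^{-1}$ and $J^2=-I$. A word in $D$ and $J$ with odd exponent sum in $J$ has trace zero. A word with even exponent sum in $J$ equals $\pm D^l$, where $l$ has the same parity as the exponent sum in $D$. The three substitutions
\[
(X,Y)=(D,J),\qquad (J,D),\qquad (DJ^{-1},J)
\]
have characters $(\sigma,0,0)$, $(0,\sigma,0)$ and $(0,0,\sigma)$ respectively.

Consider the ring
\[
\mathcal O=\bZ\bigl[\nu,\ \nu^{-1},\ \tfrac12,\ (\eta-1)^{-1}\bigr]\subset\bC .
\]
By the theorem of Siegel, Mahler and Lang \cite{Lang}, the equation $a+b=1$ has only finitely many solutions in units of a finitely generated subring of $\bC$. The units $-\eta^{2N}$ are pairwise distinct. So $\eta^{2N}+1$ is a non-unit of $\mathcal O$ for all but finitely many $N$. We prove the proposition for these $N$.

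\begin{proof}[Proof of Proposition~\ref{p:tf}]
Suppose $\tr_u=\omega+\omega^{-1}$ on $E_N$, where $\omega\ne\pm1$ is a root of unity. Let $i$ and $j$ be the exponent sums of $u$ in $X$ and $Y$.

The point $(\sigma,0,0)$ lies on $E_N$. If $j$ were even, we would have $\omega+\omega^{-1}=\pm(\nu^l+\nu^{-l})$ for some $l$. Since $\nu$ is not a root of unity, this forces $l=0$ and $\omega=\pm1$. So $j$ is odd, and hence $\tr_u=0$ on $E_N$. The point $(0,\sigma,0)$ shows in the same way that $i$ is odd.

Under the third substitution, $u$ has odd exponent sum $i$ in $D$ and even exponent sum $j-i$ in $J$. The same holds with $-\nu$ in place of $\nu$. So there is an odd integer $l$ such that, for either sign of $\sigma$,
\begin{equation}\label{e:third}
\tr_u(0,0,\pm\sigma)\in\{\nu^l+\nu^{-l},\ -(\nu^l+\nu^{-l})\}.
\end{equation}

Let $\mathfrak m$ be a maximal ideal of $\mathcal O$ containing $\eta^{2N}+1$. Modulo $\mathfrak m$ we have $\eta^{2N}+\eta\equiv\eta-1\not\equiv0$. By \eqref{e:mu}, the number $\varepsilon=1/\mu_N$ therefore lies in the maximal ideal of the local ring $\mathcal O_{\mathfrak m}$. Choose $x_0,z_0\in\bC$ with
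\[
(1-\varepsilon)z_0^2+2\varepsilon z_0=\sigma^2,\qquad x_0^2=\varepsilon z_0 .
\]
Then $z_0=\mu_Nx_0^2$ and $\kappa(x_0,x_0,z_0)=\sigma^2-2$, so $(x_0,x_0,z_0)\in E_N$.

Since $1-\varepsilon$ is a unit, both $z_0$ and $x_0$ are integral over $\mathcal O_{\mathfrak m}$. So there is a maximal ideal $\mathfrak M$ of $\mathcal O_{\mathfrak m}[x_0,z_0]$ lying over $\mathfrak m$. Modulo $\mathfrak M$ we have $x_0\equiv0$ and $z_0\equiv\pm\sigma$. The polynomial $\tr_u$ has integer coefficients, so
\[
0=\tr_u(x_0,x_0,z_0)\equiv\tr_u(0,0,\pm\sigma)\pmod{\mathfrak M}.
\]
By \eqref{e:third}, this gives $\eta^l\equiv-1$. As $l$ is odd,
\[
1\equiv(\eta^l)^{2N}=(\eta^{2N})^l\equiv-1\pmod{\mathfrak M}.
\]
This is impossible, because $2$ is a unit of $\mathcal O$.
\end{proof}

\end{document}
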